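\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\def\R{\mathbb{R}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Evolution of lens-shaped networks with unequal arcs under curve
  shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E10, 35B40}
\keywords{Curve shortening flow, networks, triple junctions, entropy.}

\begin{abstract}
  A lens-shaped network whose two arcs are mirror images of each other
  is known to shrink to the self-similar lens. We prove the same for
  three classes of networks with unequal arcs: convex lenses with
  opposite half-lines that are symmetric about the perpendicular
  bisector of the triple points, lenses satisfying an explicit bound on
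  their bending, and lenses of entropy at most $2$. The last two classes
  need neither symmetry nor convexity. The constant $2$ is optimal, and
  the conclusion is stable under non-symmetric perturbations.
\end{abstract}

\maketitle

\section{Introduction}\label{intro sec}
\noindent
Oliver Schn\"urer and his coauthors \cite{Lens} found an analogue for
networks of the theorem of Michael Gage and Richard Hamilton \cite{GH}.
They showed that a convex lens, symmetric about the line through its
triple points, shrinks to a point and approaches a self-similar lens.
Giovanni Bellettini and Matteo Novaga \cite{BN} removed the convexity
assumption. The present paper is about the symmetry assumption.

A \emph{lens-shaped network} $M_0\subset\R^2$ is an embedded network
with four smooth edges that meet at $120^\circ$ in two triple points $p$
and $q$. Two \emph{arcs} join $p$ to $q$ and bound a domain $\Omega_0$.
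Two \emph{tails} run from $p$ and $q$ to infinity and agree with disjoint
half-lines outside a compact set. We call $M_0$ \emph{convex} if
$\Omega_0$ is convex and the tails are half-lines. The network evolves by
\begin{equation}\label{mcf}
  \left(\tfrac d{dt}F\right)^\perp=\vec\kappa
\end{equation}
on a maximal interval $[0,T_*)$. The enclosed area decreases at the rate
$\frac{4\pi}3$, so
$$T_*\le T:=\frac{3|\Omega_0|}{4\pi}.$$
Let $\Lambda$ be the self-similar lens of \cite{Lens} at time
$-\frac12$. We say that $M_0$ \emph{shrinks to the standard lens} if
$T_*=T$ and there are a point $x_0$ and a rotation $R$ such that
$$\left(2(T-t)\right)^{-1/2}(M_t-x_0)\to R\Lambda\qquad
\text{locally smoothly as }t\nearrow T.$$

Without symmetry there are two other possibilities, as was shown by
Carlo Mantegazza, Matteo Novaga and Alessandra Pluda \cite{MNP}. The
triple points may collide before time $T$, or the rescaled networks may
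approach the fish-shaped shrinker of \cite{CG,Lens}. Their theorem does
not decide which case occurs for given initial data. Among later results,
Jui-En Chang \cite{Chang} showed that the fish is unstable, and Matteo
Novaga and Luciano Sciaraffia \cite{NS} treated networks with two
perpendicular axes of symmetry. We first prove that the particular
reflection assumed in \cite{Lens} can be replaced by any symmetry.

\begin{theorem}\label{any symmetry thm}
  Let $M_0$ be a convex lens-shaped network whose half-lines point in
  opposite directions. If $M_0$ is invariant under an isometry other
  than the identity, then it shrinks to the standard lens.
\end{theorem}

If the isometry exchanges the arcs, collisions and the fish are excluded
by symmetry alone. The substance of the theorem is the remaining case.
There the arcs are the graphs of $u_+$ and $-u_-$, where $u_\pm$ are any
two even concave functions on $[-l,l]$ with $u_\pm(l)=0$ and
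$u_\pm'(l)=-\sqrt3$. This is the symmetry of the fish, and it also allows
collisions, so a quantitative estimate is needed. Along the way we show
that $\Omega_t$ stays convex in this case, although the tails bend.

Next we drop symmetry and convexity altogether. Let $\Gamma_\pm$ be the
two curves formed by both tails and one arc, oriented from $p$ to $q$.
We call the network \emph{weakly bent} if, after a rotation, their
tangents make angles less than $75^\circ$ with the positive $x^1$-axis
and the following holds. When $\Gamma_\pm$ are written as graphs of
$g_\pm$ over the line of inclination $15^\circ$, we have
$(g_++g_-)'<0$, and over the line of inclination $-15^\circ$ we have
$(g_++g_-)'>0$. At the corners this refers to one-sided derivatives. We
also use the entropy of Tobias Colding and William Minicozzi \cite{CM},
$$\lambda(M):=\sup_{x_0\in\R^2,\,\tau>0}G_{x_0,\tau}(M),\qquad
G_{x_0,\tau}(M):=\int_M\frac1{\sqrt{4\pi\tau}}\,
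e^{-\frac{|x-x_0|^2}{4\tau}}\,ds.$$

\begin{theorem}\label{no symmetry thm}
  Let $M_0$ be a lens-shaped network.
  \begin{enumerate}[(i)]
  \item If $M_0$ is weakly bent, then it shrinks to the standard lens.
  \item If $\lambda(M_0)\le2$, then $M_0$ shrinks to the standard lens.
  \item If $M_0$ shrinks to the standard lens, then so does every
    lens-shaped network that agrees with $M_0$ outside a given ball and
    whose edges are sufficiently $C^2$-close to those of $M_0$.
  \end{enumerate}
\end{theorem}

Part (iii) extends the theorems of \cite{Lens,BN} and Theorem
\ref{any symmetry thm} to open sets of non-symmetric networks. Part (ii)
does not contain Theorem \ref{any symmetry thm}: convex lenses close to
a rhombus have entropy greater than $2.1$, which exceeds even that of
the fish. Nevertheless the constant in (ii) cannot be raised. Nor can
one omit the condition on the half-lines in Theorem
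\ref{any symmetry thm}, even if one only asks for existence up to time
$T$.

\begin{theorem}\label{collision thm}
  For every $\epsilon>0$ there is a lens-shaped network with
  $\lambda(M_0)<2+\epsilon$ whose triple points collide before time $T$.
  There is also a convex lens-shaped network with an axis of symmetry
  whose triple points collide before time $T$.
\end{theorem}

The paper is arranged as follows. Section \ref{notation sec} fixes
notation and states the results that we quote. The estimates for convex
lenses are in Section \ref{convex sec}, and Theorem
\ref{any symmetry thm} is deduced in Section \ref{proof sec}. Theorems
\ref{no symmetry thm} and \ref{collision thm} are proved in Sections
\ref{no symmetry sec} and \ref{collision sec}. The appendices contain the
construction of a barrier and a lemma on multiplicities.

One would like to have Theorem \ref{any symmetry thm} with no symmetry at
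all. We expect this to be true, but we have not been able to prove it.
One obstacle is that our proof of convexity needs a bound on the rotation
of the triple points, which we obtain from the symmetry.

\section{Notation}\label{notation sec}
\noindent
Angles written in degrees are understood in radians when they enter a
formula. We write $\tau:=T-t$, so that $|\Omega_t|=\frac{4\pi}3\tau$.

We use the standard short-time theory \cite{MNT,GMP,MNPS}; see
\cite{INS} for unbounded edges. The solution is unique, smooth for $t>0$
and $C^1$ up to $t=0$. It is smooth up to $t=0$ if the compatibility
conditions of all orders hold. On compact subintervals of $[0,T_*)$ it
depends continuously on compactly supported $W^{2,4}$ perturbations of
$M_0$. By pseudolocality \cite{INS}, the tails stay $C^1$-asymptotic to
their half-lines.

Parameterize the three edges at a triple point by the arc-length $s$
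from that point, and let $\theta$ be the angle of the tangent. The three
normals add up to zero and the edges move with a common velocity. Hence
\begin{equation}\label{balance}
  \sum\theta_s=0\qquad\text{at a triple point.}
\end{equation}
Along each edge $\theta$ solves the heat equation. On a graph over a
fixed line with coordinate $\xi$, the angle $\vartheta$ between the
tangent and that line satisfies
\begin{equation}\label{angle eq}
  \dot\vartheta=\cos^2\vartheta\cdot\vartheta_{\xi\xi}.
\end{equation}

By Gerhard Huisken's monotonicity formula \cite{Huisken,MNT},
$G_{x_0,t_0-t}(M_t)$ is non-increasing in $t$. It is constant only if
the flow shrinks homothetically to $(x_0,t_0)$. Its limit as
$t\nearrow t_0$ is the Gaussian density $\Theta(x_0,t_0)$.

We recall the two shrinkers. Let $r=|x|$, and let $\alpha$ be the angle
between $x$ and the tangent. Along a shrinking curve the energy
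$c=re^{-r^2/2}\sin\alpha$ is constant. Let $r_-<r_+$ be the radii at
which $\sin\alpha=1$, and $r_1\le r_2$ those at which
$\sin\alpha=\frac{\sqrt3}2$. Denote by $\Psi_1(c)$, $\Psi_2(c)$,
$\Psi_+(c)$ the total curvatures of the pieces on which $r$ increases
from $r_-$ to $r_1$, $r_2$, $r_+$. The following is shown in
\cite[Section 5 and Appendix A]{Lens}.
\begin{enumerate}[(S1)]
\item The loop of $\Lambda$ consists of four pieces from $r_-$ to $r_2$,
  of energy $c_\Lambda$. We have $\Psi_2(c_\Lambda)=\frac\pi3$, and
  $\Psi_2(c)>\frac\pi3$ for $c<c_\Lambda$.
\item The short arc of the fish consists of two pieces from $r_-$ to
  $r_1$, of energy $c_F$. The long arc consists of two such pieces and
  two pieces from $r_-$ to $r_+$. The function $2\Psi_++4\Psi_1$ is
  strictly increasing in $c$ and equals $\frac{4\pi}3$ at $c_F$.
  Moreover $\Psi_+>\frac\pi2$, so the short arc has total curvature less
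  than $30^\circ$.
\end{enumerate}
In both cases the tails are radial half-lines.

\begin{theorem}[\cite{MNP}]\label{alternative thm}
  For every lens-shaped network one of the following holds.
  \begin{enumerate}[(a)]
  \item The triple points collide: $T_*<T$, the curvature stays bounded
    as $t\nearrow T_*$, and one arc shrinks to a point of Gaussian
    density $2$.
  \item $T_*=T$, and there is a point $x_0$ with the following property.
    Every sequence $t_j\nearrow T$ has a subsequence along which
    $(2\tau)^{-1/2}(M_t-x_0)$ converges locally smoothly to a rotated
    copy of $\Lambda$ or of the fish. All other points have density at
    most $1$ at time $T$.
  \end{enumerate}
\end{theorem}

In \cite{MNP} the tails have fixed endpoints. The proof is a local
blow-up analysis, see also \cite{INS,MNPS,Type0}. Its one global
ingredient is that blow-up limits have multiplicity one. We verify this
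for unbounded tails in Appendix \ref{multiplicity app}.

\section{Convexity and the Distance between the Triple Points}
\label{convex sec}
\noindent
In this section $M_0$ is convex and symmetric about the $x^2$-axis, and
its half-lines lie on the $x^1$-axis. We work in the left half-plane,
with coordinates $h=-x^1$ and $y=x^2$. It contains the triple point $p$,
one tail and one half of each arc. Set $v:=\frac12h^2$, and let $b$ be
the area of the left half of the domain between the segment $pq$ and the
lower arc. Our aim is the following estimate.

\begin{proposition}[Lower bound for the size of an arc]\label{size prop}
  For $0\le t<T_*$ the domain $\Omega_t$ is convex, and
  \begin{equation}\label{size est}
    v(p)+b\ge0.262\,\tau.
  \end{equation}
\end{proposition}

It will matter that $0.262>\frac\pi{12}$. Reflecting in the $x^1$-axis
gives the same estimate for the upper arc.

By continuous dependence it suffices to treat a dense set of initial
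data. We approximate $u_\pm''$ in $L^4$ by smooth negative even functions
with the same integral. We choose them so that, near each triple point,
the network is the translating solution made of a half-line and two grim
reaper arcs. We may therefore assume that the flow is smooth up to $t=0$,
that both arcs initially have positive curvature, and that
$\dot p^1(0)>0$.

Following \cite{INS}, we normalize the tangent angles so that they agree
at $p$. Write the directions of the tangents pointing away from $p$ as
\begin{equation}\label{phase}
  180^\circ+\theta_0,\qquad60^\circ+\theta_+,\qquad-60^\circ+\theta_-
\end{equation}
on the tail, the upper arc and the lower arc, respectively. Let
$\psi(t)$ be the common value of $\theta_0,\theta_\pm$ at $p$. On the
axis of symmetry $\theta_\pm=\mp60^\circ$, and initially $\theta_0=0$.

\begin{lemma}[Convexity and comparison with the tail]\label{convex lem}
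  Both arcs keep positive curvature, and $|\theta_0|<60^\circ$. If the
  tail and the upper half-arc are both parameterized by
  $\xi=\int_0^s\cos(\theta+30^\circ)\,ds$, then
  \begin{equation}\label{tail comparison}
    \theta_0(\xi,t)\ge\theta_+(\xi,t).
  \end{equation}
\end{lemma}
\begin{proof}
  Let $t_1<T_*$ be such that the arcs have positive curvature and
  $\dot p^1>0$ on $[0,t_1)$. We show that this persists at $t_1$ and that
  the other claims hold on $[0,t_1]$.

  The strong maximum principle for $\dot\kappa=\kappa_{ss}+\kappa^3$
  gives $\kappa>0$ in the interior of the arcs at time $t_1$. So
  $\theta_+$ decreases strictly from $\psi$ to $-60^\circ$, and $\theta_-$
  increases strictly from $\psi$ to $60^\circ$. Thus $|\psi|<60^\circ$ on
  $[0,t_1]$, and $|\theta_0|<60^\circ$ by the maximum principle.

  We have $\xi=\langle x-p,e_i\rangle$, where $e_0$ and $e_+$ are the
  unit vectors with directions $150^\circ$ and $30^\circ$. By
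  \eqref{angle eq},
  $$\dot\theta_i=\cos^2(\theta_i+30^\circ)\,(\theta_i)_{\xi\xi}
  +\langle\dot p,e_i\rangle\,(\theta_i)_\xi.$$
  As $e_+-e_0=(\sqrt3,0)$, the difference $w=\theta_0-\theta_+$ satisfies
  $$\dot w-\cos^2(\theta_0+30^\circ)\,w_{\xi\xi}
  -\langle\dot p,e_0\rangle\,w_\xi-\gamma w
  =-\sqrt3\,\dot p^1\,(\theta_+)_\xi\ge0$$
  with a bounded function $\gamma$. We have $w\ge0$ at $t=0$, $w=0$ at
  $\xi=0$, and $w>0$ at the other end of the half-arc. This gives
  \eqref{tail comparison}, and Hopf's lemma gives
  $(\theta_0)_s>(\theta_+)_s$ at $(p,t_1)$. After reflecting in the
  $x^1$-axis, the same argument gives $(\theta_-)_s>(\theta_0)_s$.

  Let $\kappa_\pm=\mp(\theta_\pm)_s$ be the curvatures of the arcs at
  $(p,t_1)$. By \eqref{balance}, $(\theta_0)_s=\kappa_+-\kappa_-$. The
  two inequalities therefore read $\kappa_-<2\kappa_+$ and
  $\kappa_+<2\kappa_-$. In particular $\kappa_\pm>0$. With $T_\pm$ the
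  unit tangents of the arcs at $p$, we have
  $$\dot p=\tfrac2{\sqrt3}\left(\kappa_+T_-+\kappa_-T_+\right).$$
  Since $\frac12<\kappa_+/\kappa_-<2$, this vector makes an angle less
  than $30^\circ$ with $T_++T_-$, which has direction $\psi$. As
  $|\psi|<60^\circ$, we get $\dot p^1(t_1)>0$.
\end{proof}

We now use area as a coordinate, in the spirit of the isoperimetric
estimates of Richard Hamilton \cite{Hamilton} and of Ben Andrews and Paul
Bryan \cite{AB}. For a point of the upper half-arc, let $a$ be the area
of the part of the left half of $\Omega_t$ above that point. Let
$\eta=60^\circ+\theta_+$ be the total curvature between the point and the
axis. For a point of the tail, set
$$m:=v+\int h\,dy,$$
where we integrate from the axis along the lower arc and then along the
tail. At the triple point,
\begin{equation}\label{at p}
  a(p)+b=\tfrac{2\pi}3\tau,\qquad m(p)=v(p)+b.
\end{equation}

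\begin{lemma}[Evolution equations]\label{evolution lem}
  On the upper half-arc, $v=v(a,t)$ satisfies
  $$v_a=\cot\eta,\qquad\dot v=2v\sin^2\eta\cdot v_{aa}+\eta\cot\eta.$$
  On the tail, written as a graph $y=y(h,t)$, the function $m=m(h,t)$
  satisfies
  $$m_h=h(1+y_h)=h(1-\tan\theta_0),\qquad
  \dot m=\frac{h\,y_{hh}}{1+y_h^2}-\left(\tfrac\pi3-\theta_0\right).$$
\end{lemma}
\begin{proof}
  Write the upper half-arc as $h=h(y,t)$. Then $a_y=-h$,
  $h_y=-\cot\eta$ and $hh_{yy}=2v\,v_{aa}$. At fixed $y$ we have
  $\dot h=\sin^2\eta\cdot h_{yy}$ and $\dot a=-\eta$. The chain rule gives
  the first claim. For the second, write $\int h\,dy=hy-\int y\,dh$. At
  fixed $h$, the time derivative of $\int y\,dh$ is the total curvature
  of the smooth parts of the path, namely
  $(\frac\pi3-\psi)+(\psi-\theta_0)$.
\end{proof}

We need a barrier for $v$. It is constructed in Appendix
\ref{barrier app}.

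\begin{lemma}[The barrier]\label{barrier lem}
  There is a concave, piecewise smooth function
  $f\in C^1([0,\frac{2\pi}3])$ with $f(z)=z/\sqrt3$ near $0$ and
  $f'=\cot\omega$, $60^\circ\le\omega<120^\circ$, that has the following
  properties.
  \begin{enumerate}[(i)]
  \item At each $z\in(0,\frac{2\pi}3)$ we have
    $N:=f+(\omega-z)\cot\omega-2f\omega'>0$ for at least one of the
    one-sided derivatives $\omega'$.
  \item There is $z_*<1.8$ with $\omega(z_*)=105^\circ$, and
    $f_*:=f(z_*)$ satisfies
    $$f_*>0.262+\left(\tfrac{2\pi}3-z_*\right)\tan15^\circ.$$
  \item Suppose that $\frac{2\pi}3-z\le f(z)\tan(120^\circ-\omega(z))$.
    Then $z>z_*$ and $f(z)\ge0.68f_*$. Moreover
    $E(z):=f_*-f(z)-(z-z_*)\tan15^\circ$ is positive and
    $$f(z)+\tfrac{2\pi}3-z-1.23\,E(z)<0.26.$$
  \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{size prop}]
  We prove the two inequalities
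  \begin{align}
    v&>\tau f(a/\tau)&&\text{on the upper half-arc, for }a>0,\label{U}\\
    m&>0.262\,\tau&&\text{on the tail.}\label{L}
  \end{align}
  Neither obeys a maximum principle at the triple point. We show that a
  failure of one of them at $p$ contradicts the other. By \eqref{at p},
  inequality \eqref{L} contains \eqref{size est}.

  Where $\eta\le60^\circ$ we have $v>a/\sqrt3\ge\tau f(a/\tau)$. So
  \eqref{U} holds at $t=0$, and it always holds near the axis. At $t=0$
  we also have $m\ge m(p)\ge(a(p)+b)/\sqrt3>\tau$. Far out on the tail,
  $m$ is increasing. Thus, if the claim is false, there is a first time
  $t>0$ at which equality holds somewhere in \eqref{U} or \eqref{L}.

  \textbf{Interior points:} At an interior point of equality in
  \eqref{U}, put $z=a/\tau$. We have $\eta=\omega(z)$,
  $\tau\sin^2\eta\cdot v_{aa}\ge-\omega'(z)$ for both one-sided
  derivatives, and $\dot v\le-f+zf'$. Lemma \ref{evolution lem} gives
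  $N\le0$, contradicting Lemma \ref{barrier lem} (i). At an interior
  point of equality in \eqref{L} we have $\theta_0=45^\circ$ and
  $y_{hh}\ge0$. Hence $-\frac\pi{12}\le\dot m\le-0.262$, which is false.

  \textbf{Equality in \eqref{L} at $p$:} Here $m_h\ge0$, so
  $\psi\le45^\circ$. By convexity $\eta\le105^\circ$ on the whole upper
  half-arc, that is, $v_a\ge-\tan15^\circ$. Both $v(p)$ and $b$ lie in
  $[0,0.262\,\tau]$. In particular $a(p)>z_*\tau$, and
  $$v(z_*\tau,t)\le0.262\,\tau+\left(\tfrac{2\pi}3-z_*\right)\tau
  \tan15^\circ<\tau f_*.$$
  This contradicts \eqref{U}.

  \textbf{Equality in \eqref{U} at $p$:} Put $z=a(p)/\tau$. Then
  $v_a\le f'(z)$ at $p$, so $\eta(p)\ge\omega(z)$. The lower half-arc
  leaves $p$ at the angle $120^\circ-\eta(p)\le60^\circ$ below the
  horizontal. By convexity,
  $$\left(\tfrac{2\pi}3-z\right)\tau=b\le v(p)\tan(120^\circ-\eta(p))
  \le\tau f(z)\tan(120^\circ-\omega(z)).$$
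  So Lemma \ref{barrier lem} (iii) applies. In particular
  $\psi\ge45^\circ$.

  Let $[0,\xi_*]$ be the part of the upper half-arc on which
  $\theta_+\ge45^\circ$, and let $\delta$ be the integral of
  $\sin(\theta_+-45^\circ)\,ds$ over it. Along the upper half-arc
  $$\sin(\theta_+-45^\circ)\,ds=\cos15^\circ\,dh-\sin15^\circ\,dy,$$
  and this is non-positive beyond $\xi_*$. Let $Y$ be the point with
  $a=z_*\tau$. It follows that
  $$\delta\ge(h(Y)-h(p))\cos15^\circ-(y(Y)-y(p))\sin15^\circ.$$
  By convexity, the area $(z-z_*)\tau$ between the levels of $p$ and $Y$
  is at least $\frac12(h(Y)+h(p))(y(Y)-y(p))$. Therefore
  $$\delta\ge(h(Y)-h(p))\cos15^\circ
  -\frac{2(z-z_*)\tau\sin15^\circ}{h(Y)+h(p)}.$$
  The right-hand side is increasing in $h(Y)$, and
  $h(Y)\ge h_*:=\sqrt{2\tau f_*}$ by \eqref{U}. Using
  $h(p)\ge\sqrt{0.68}\,h_*$, we obtain
  \begin{equation}\label{delta est}
    \sqrt2\,h(p)\,\delta\ge2\sqrt2\cos15^\circ\,
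    \frac{h(p)}{h_*+h(p)}\,\tau E(z)\ge1.23\,\tau E(z).
  \end{equation}

  We transfer this to the tail. The function
  $\sin(\theta-45^\circ)/\cos(\theta+30^\circ)$ is increasing on
  $[45^\circ,60^\circ)$. By \eqref{tail comparison}, on the part
  $[0,\xi_*]$ of the tail we have $\theta_0\ge45^\circ$ and
  $\int\sin(\theta_0-45^\circ)\,ds\ge\delta$. Along the tail $h\ge h(p)$
  and $dm=-\sqrt2\,h\sin(\theta_0-45^\circ)\,ds$. At the end of this part,
  \eqref{at p} and \eqref{delta est} give
  $$m\le m(p)-\sqrt2\,h(p)\,\delta
  \le\left(f(z)+\tfrac{2\pi}3-z-1.23\,E(z)\right)\tau<0.26\,\tau.$$
  This contradicts \eqref{L}.
\end{proof}

\section{Proof of Theorem \ref{any symmetry thm}}\label{proof sec}
\noindent
In the absence of an axis of symmetry, the rotation in Theorem
\ref{alternative thm} (b) might depend on the sequence. We rule this out
by the method of Leon Simon \cite{Simon}. It was applied to compact
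shrinkers by Felix Schulze \cite{Schulze}, and to compact networks by
Alessandra Pluda and Marco Pozzetta \cite{PP}. We only have to deal with
the tails.

\begin{lemma}[Convergence of the rescaled networks]\label{rotation lem}
  If the triple points do not collide and no limit in Theorem
  \ref{alternative thm} (b) is a fish, then $M_0$ shrinks to the standard
  lens.
\end{lemma}
\begin{proof}
  Let $\tilde M_\sigma=(2\tau)^{-1/2}(M_t-x_0)$, where
  $\sigma=-\frac12\log\tau$, and let $V$ be its normal velocity. Put
  $\rho=(2\pi)^{-1/2}e^{-r^2/2}$, $G=\int\rho\,ds$ and
  $D=\int V^2\rho\,ds$. Then $G'=-D$ and $G\searrow\Theta:=\Theta(x_0,T)$.
  Fix $r_0\ge2$ such that $B_{r_0}$ contains the loop of $\Lambda$. For
  large $\sigma$, a rotated copy of $\tilde M_\sigma$ is as close as we
  wish to $\Lambda$ in $C^1(B_{r_0+1})$.

  Subdivide $\Lambda\cap\overline B_{r_0}$ into short pieces by finitely
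  many nodes, including the triple points and the two points on
  $\partial B_{r_0}$. For a nearby configuration $Z$ of nodes, let
  $\mathcal G(Z)$ be the length, in the metric $\rho^2|dx|^2$, of the
  network made of the short geodesics between adjacent nodes and of two
  radial half-lines. This function is real analytic. The nodes of
  $\Lambda$ form a critical point with value $\Theta$.

  Choose $Z$ on $\tilde M_\sigma$, with the outer nodes on
  $\partial B_{r_0}$. A piece of $\tilde M_\sigma$ between adjacent nodes
  has geodesic curvature $V/\rho$. It is a graph $u$ over the geodesic
  with the same endpoints, and $|u''|\le C(|u|+|u'|+|V|)$. As the piece is
  short, $\|u\|_{C^1}\le C\sqrt D$, and the two lengths differ by at most
  $CD$. On a tail outside $B_{r_0}$, with suitable orientation,
  $r_s=\cos\alpha$ and $\alpha_s=V+(r-\frac1r)\sin\alpha$. So
  $k:=1-\cos\alpha$ satisfies
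  $$(k\rho)_s=\left(V\sin\alpha+rk-\tfrac1r\sin^2\alpha\right)\rho
  \ge\left(\tfrac12k-V^2\right)\rho,$$
  where we used $\sin^2\alpha\le2k$ and $r\ge2$. Integrating, we find that
  $k\le CD$ at the outer node and that $\int k\rho\,ds\le2D$. The last
  integral is the excess length of the tail over the radial half-line.

  The unit tangents of $\tilde M_\sigma$ balance at every node. Hence
  $|\nabla\mathcal G(Z)|\le C\sqrt D$ and $|G-\mathcal G(Z)|\le CD$. The
  \L ojasiewicz inequality for $\mathcal G$ now gives
  $(G-\Theta)^{1-\beta}\le C\sqrt D$ for some $\beta\in(0,\frac12]$. Thus
  $\sqrt D\le-C\frac d{d\sigma}(G-\Theta)^\beta$ as long as $G>\Theta$, and
  $\int^\infty\sqrt D\,d\sigma<\infty$. For $\phi\in C^1_c(\R^2)$ we have
  $|\frac d{d\sigma}\int\phi\rho\,ds|\le C(\sqrt D+D)$. So
  $\tilde M_\sigma$ converges as a measure, and all subsequential limits
  agree.
\end{proof}

In a collision the total curvature of one arc tends to zero. In view of
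(S2), we have shown:
\begin{equation}\label{criterion}
  \begin{minipage}{0.85\textwidth}\em
    If the total curvature of each arc stays at least $30^\circ$, then
    $M_0$ shrinks to the standard lens.
  \end{minipage}
\end{equation}
Here the curvature is signed so that it is positive where $\Omega_t$ is
convex.

\begin{proof}[Proof of Theorem \ref{any symmetry thm}]
  By uniqueness the symmetry is preserved. If it exchanges the arcs, both
  have total curvature $120^\circ$ at all times, and \eqref{criterion}
  applies. Otherwise it maps each arc to itself and exchanges $p$ and $q$.
  It is then the reflection in the perpendicular bisector of $pq$, and we
  are in the situation of Section \ref{convex sec}.

  If the lower arc collapsed at a time $T_*<T$, then $v(p)+b$ would tend
  to zero, contradicting \eqref{size est}. Suppose that a sequence of
  rescalings converges to a fish whose short arc is the lower one. In the
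  limit, \eqref{size est} holds with $\tau=\frac12$. Let $\zeta<15^\circ$
  be the total curvature of half of the short arc. The tail is radial and
  $\psi=60^\circ-\zeta>45^\circ$. So the sector between the origin and
  this half-arc has area $v(p)\tan\psi+b$. As
  $\kappa=\langle x,\nu\rangle$, this area equals $\frac12\zeta$. Therefore
  $$v(p)+b<\tfrac12\zeta<\tfrac12\cdot\tfrac\pi{12}<\tfrac12\cdot0.262,$$
  a contradiction. The same arguments apply to the upper arc, and Lemma
  \ref{rotation lem} finishes the proof.
\end{proof}

\section{Lenses without Symmetry}\label{no symmetry sec}
\noindent
This section contains the proof of Theorem \ref{no symmetry thm}. Part
(i) rests on a maximum principle, and parts (ii) and (iii) on the
Gaussian densities of the two shrinkers.

\subsection{Weakly Bent Lenses}
The next lemma is a form of Aleksandrov reflection for the tangent
directions; compare \cite{ChowGulliver}.

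\begin{lemma}[Weak bending is preserved]\label{bending lem}
  If $M_0$ is weakly bent, then so is $M_t$ for all $t<T_*$, with respect
  to the same lines.
\end{lemma}
\begin{proof}
  Let $\xi$ be the coordinate along the line of inclination $15^\circ$.
  Let $\vartheta_\pm(\xi,t)$ be the angles that $\Gamma_\pm$ make with
  this line, and put $w=\vartheta_++\vartheta_-$. The condition
  $(g_++g_-)'<0$ means $w<0$. The function $w$ is continuous across a
  triple point. There it equals $2(\psi-15^\circ)$, where $\psi$ is the
  inclination of the tail. By \eqref{angle eq},
  $$\dot w=\cos^2\vartheta_+\,w_{\xi\xi}
  +\sin(\vartheta_+-\vartheta_-)\,(\vartheta_-)_{\xi\xi}\,\sin w$$
  away from the triple points. We regard this as a linear equation for
  $w$.

  The conditions hold for a short time, and they always hold far out on
  the tails. Suppose that they hold on $[0,t_1)$, where $t_1<T_*$. Then
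  $|\psi|<15^\circ$ at both triple points for $t<t_1$. Assume that
  $\psi(t_1)=15^\circ$ at one of them. There the arcs make the angles
  $\pm60^\circ$ with our line, so the equation is uniformly parabolic
  nearby. By Hopf's lemma, the two one-sided derivatives $w_\xi$ are
  non-zero and have opposite signs. But they equal $2k_0$ and
  $2(k_++k_-)$, where $k_0$ and $k_\pm$ are the signed curvatures of the
  tail and the arcs, oriented by increasing $\xi$. By \eqref{balance}
  these numbers agree, a contradiction. The other line excludes
  $\psi(t_1)=-15^\circ$.

  Hence at the ends of the edges all inclinations lie in
  $(-75^\circ,75^\circ)$ on $[0,t_1]$. By the maximum principle this holds
  everywhere. The equation for $w$ is then uniformly parabolic, and the
  strong maximum principle gives $w<0$ at time $t_1$. The other line is
  treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no symmetry thm} (i)]
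  By Lemma \ref{bending lem}, $|\psi|<15^\circ$ at both triple points. So
  each arc has total curvature greater than $90^\circ$, and
  \eqref{criterion} applies.
\end{proof}

\subsection{Gaussian Densities}
Let $\Theta_\Lambda$ and $\Theta_F$ be the values of $G_{0,1/2}$ on the
lens and on the fish. Numerical values due to Tom Ilmanen, about $1.789$
and $2.026$, are reported in \cite{MNPS}. We deduce the inequalities that
we need from (S1) and (S2).

\begin{lemma}\label{density lem}
  We have $\Theta_\Lambda<2<\Theta_F$.
\end{lemma}
\begin{proof}
  Put $\varrho=e^{-r^2/2}$, and let $\phi$ be the polar angle. On a piece
  of energy $c$ on which $r$ increases,
  \begin{equation}\label{clairaut}
    \varrho\,ds=\sqrt{\varrho^2-c^2/r^2}\,dr+c\,d\phi.
  \end{equation}
  Let $I_i(c)=\int_{r_-}^{r_i}\sqrt{\varrho^2-c^2/r^2}\,dr$ for
  $i\in\{1,2,+\}$, and define
  $$J_\Lambda=4I_2+2\int_{r_2}^\infty\varrho\,dr,\qquad
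  J_F=2I_++4I_1+2\int_{r_1}^\infty\varrho\,dr.$$
  Both functions tend to $4\int_0^\infty\varrho\,dr=2\sqrt{2\pi}$ as
  $c\searrow0$.

  The square root vanishes at $r_\pm$ and equals $\frac12\varrho$ at $r_1$
  and $r_2$. So the terms from the moving endpoints cancel when we
  differentiate. The $c$-derivative of the square root is $-d\phi/dr$.
  Hence $J'=-\Phi$, where $\Phi$ is the total polar angle of the pieces.
  Since the tangent has direction $\phi+\alpha$,
  $$\Phi_\Lambda=4\Psi_2+\tfrac{2\pi}3,\qquad
  \Phi_F=2\Psi_++4\Psi_1+\tfrac{2\pi}3.$$
  At the energy $c_0$ of either shrinker we have $\Phi=2\pi$. By
  \eqref{clairaut},
  $$\sqrt{2\pi}\,\Theta=J(c_0)+2\pi c_0
  =2\sqrt{2\pi}+\int_0^{c_0}(2\pi-\Phi)\,dc.$$
  The integrand is negative for the lens by (S1), and positive for the
  fish by (S2).
\end{proof}

By Theorem \ref{alternative thm} and Lemmas \ref{rotation lem} and
\ref{density lem}, a network shrinks to the standard lens if and only if
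all densities at time $T_*$ are less than $2$.

\begin{proof}[Proof of Theorem \ref{no symmetry thm} (ii) and (iii)]
  Let $\lambda(M_0)\le2$. By monotonicity all densities are at most $2$,
  so the fish does not occur. In a collision at $(x_0,T_*)$, the function
  $G_{x_0,T_*-t}(M_t)$ would be constant. The flow would then be
  homothetic and $|\Omega_t|\to0$, contradicting $T_*<T$. This proves
  (ii).

  Suppose that (iii) fails. Then there are perturbations $M_0^j\to M_0$
  whose flows have density at least $2$ at points $(x_j,T_*^j)$. By
  continuous dependence and the area formula, $T_*^j\to T$. We have
  $G_{x_j,T_*^j}(M_0^j)\ge2$, and outside a fixed ball $M_0^j$ consists of
  two fixed disjoint half-lines. So the $x_j$ are bounded, and we may
  assume that $x_j\to x$. For every $t<T$,
  $$G_{x,T-t}(M_t)=\lim_{j\to\infty}G_{x_j,T_*^j-t}(M^j_t)\ge2.$$
  Hence $\Theta(x,T)\ge2$, which contradicts the assumption on $M_0$.
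\end{proof}

\section{Collision of the Triple Points}\label{collision sec}
\noindent
We return to networks that are symmetric about the $x^2$-axis, and use
the notation \eqref{phase} on the left half. Fix
$\gamma_\pm\in(0,30^\circ]$, not both equal to $30^\circ$. Let $X$ be the
union of the two upward rays from the origin at the angle $\gamma_+$ to
the axis and the two downward rays at the angle $\gamma_-$. On the left
they correspond to the values
$$\theta_+=\underline\theta:=30^\circ+\gamma_+,\qquad
\theta_0=\overline\theta:=90^\circ-\gamma_-.$$
Note that $\underline\theta\le60^\circ\le\overline\theta$ and
$\underline\theta<\overline\theta$.

\begin{lemma}\label{collision lem}
  Let $M_0^j$ be lens-shaped networks with this symmetry whose lower arcs
  are segments shrinking to the origin. Suppose that the upper arcs and
  the tails converge locally in Hausdorff distance to the upper and the
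  lower half of $X$, respectively. Suppose also that $|\theta|\le\pi$
  everywhere, and that $\underline\theta\le\theta\le\overline\theta$ in
  balls $B_{R_j}$ with $R_j\to\infty$. Then for large $j$ the triple
  points collide no later than $t=1$.
\end{lemma}
\begin{proof}
  The enclosed areas tend to infinity. So, if the claim fails, a
  subsequence of the flows is smooth on $(0,1]$. We write $o(1)$ for terms
  that tend to zero as $j\to\infty$, uniformly for $t\le1$.

  Comparison with large shrinking circles in $\Omega^j_0$ shows that the
  point where the upper arc meets the axis tends to infinity. After
  decreasing $R_j$, it stays outside $B_{R_j}$. Both $\theta$ and
  $|x|^2+2t$ solve the heat equation on the edges, are continuous at $p$
  and satisfy \eqref{balance}. The maximum principle on the left half of
  the network gives
  $$\underline\theta-2\pi R_j^{-2}\left(|x|^2+2t\right)\le\theta\le
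  \overline\theta+2\pi R_j^{-2}\left(|x|^2+2t\right).$$
  Fix a large $r$. In $B_r$ the upper arc therefore rises and the tail
  descends as we move away from $p$. Up to $o(1)$, the functions
  $$\ell_+=h-y\tan\gamma_+\ \text{ on the upper arc},\qquad
  \ell_-=h+y\tan\gamma_-\ \text{ on the tail}$$
  have non-negative derivatives there.

  Comparison with shrinking circles of radius comparable to $r$ shows
  that $M^j_t\cap\partial B_r$ lies within $C/r+o(1)$ of $X$. As long as
  $|p|\le1$, we conclude that $\ell_\pm(p)\le C/r+o(1)$. Since
  $h(p)\ge0$, this implies $|p|\le C/r+o(1)$. By continuity the bound
  holds for all $t\le1$. As $r$ is arbitrary, $p\to0$, and $\ell_\pm\to0$
  locally uniformly along the two edges. Thus $M_t^j\to X$ for $t\le1$.
  Because the derivatives of $\ell_\pm$ are almost non-negative, we also
  get $\theta_+\to\underline\theta$ and $\theta_0\to\overline\theta$ in
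  $L^1_{\mathrm{loc}}$.

  Let $U^j_t$ be the left half of the domain between the upper arc and
  the tails. Let $\phi\in C_c^1(\R^2)$ equal $1$ near the origin. Then
  $$\frac d{dt}\int_{U^j_t}\phi
  =\int\phi\,(\theta_0)_s\,ds-\int\phi\,(\theta_+)_s\,ds
  =\overline\theta-\underline\theta+o(1),$$
  where we have integrated by parts. This is incompatible with
  $M_t^j\to X$ for all $t\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collision thm}]
  For the convex example take $\gamma_-=30^\circ$ and $\gamma_+=15^\circ$.
  Let the lower arc be a short horizontal segment and the tails be
  half-lines. The upper arc leaves $p$ at the angle $30^\circ$ to the
  vertical. Let it turn by $15^\circ$ within a short distance, run
  straight for a long distance, and then close up convexly. Lemma
  \ref{collision lem} applies.

  For the other example take $\gamma_\pm=15^\circ$. Choose smooth
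  non-increasing functions $\gamma_j$ on $[0,\infty)$ with
  $|y\gamma_j'(y)|\le1/j$ that equal $30^\circ$ on some interval
  $[0,j\epsilon_j]$, equal $15^\circ$ on $[1/j,j]$, and vanish for large
  $y$. The lower arc is the segment $|x^1|\le\epsilon_j$, $y=0$. The tails
  and the upper arc follow the curves
  $$|x^1|=\epsilon_j+\int_0^{|y|}\tan\gamma_j.$$
  Far up, where these are parallel lines, we close the upper arc by a
  grim reaper of the same width. We glue it in at a distance from its tip
  of at least $j$ times the width. By Lemma \ref{collision lem} the triple
  points collide for large $j$.

  Consider any sequence of translated and dilated copies of these
  networks. They consist of boundedly many convex arcs, so their length
  ratios are uniformly bounded. As $|y\gamma_j'|\to0$, a subsequence
  converges to a measure that is dominated by one of the following: two
  lines, a grim reaper, or the stationary tree made of a segment and four
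  half-lines. Two lines have entropy at most $2$. So do the other two, by
  the monotonicity formula, since they generate ancient flows whose
  blow-downs are pairs of lines. Hence $\limsup\lambda(M_0^j)\le2$.
\end{proof}

\begin{appendix}
\section{Construction of the Barrier}\label{barrier app}

\begin{proof}[Proof of Lemma \ref{barrier lem}]
  Let $\omega$ be continuous and piecewise linear, and let
  $f(z)=\int_0^z\cot\omega$. We take $\omega=60^\circ$ on $[0,0.415]$.
  After that $\omega'=1/\mu$, with the constants $\mu$ listed below, until
  $z$ reaches $\frac{2\pi}3$. On each piece the increments are
  $$\Delta z=\mu\,\Delta\omega,\qquad\Delta f=\mu\,\Delta\log\sin\omega.$$
  Starting from $f(0.415)=0.2396$, this gives the following rounded values
  of $z$ and $f$ at the right endpoints.
  $$\begin{array}{c|c|c|c|c}
    \text{range of }\omega&\mu&z&f&\text{lower bound for }N\\\hline
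    60^\circ\text{ to }65^\circ&1.00&0.5023&0.2851&0.009\\
    65^\circ\text{ to }70^\circ&1.20&0.6070&0.3285&0.004\\
    70^\circ\text{ to }75^\circ&1.42&0.7309&0.3676&0.004\\
    75^\circ\text{ to }80^\circ&1.64&0.8740&0.3993&0.004\\
    80^\circ\text{ to }85^\circ&1.84&1.0346&0.4205&0.002\\
    85^\circ\text{ to }90^\circ&2.00&1.2091&0.4281&0\\
    90^\circ\text{ to }105^\circ&2.17&1.7772&0.3529&0.0007\\
    105^\circ\text{ to }110^\circ&2.10&1.9605&0.2950&0.001\\
    110^\circ\text{ to }113.99\ldots^\circ&1.92&2\pi/3&0.2409&0.002
  \end{array}$$

  (i) On $[0,0.415]$ we have $N=\frac\pi{3\sqrt3}$. On the other pieces
  $$N'=-\frac Q{\mu\sin^2\omega},\qquad
  Q:=\sin\omega\cos\omega+\omega-z,\qquad
  Q'=\tfrac2\mu\cos^2\omega-1<0.$$
  We have $Q>0.36$ at $\omega=90^\circ$. At $\omega=100^\circ$ we have
  $z=1.5879$, $f=0.3949$ and $Q<-0.01$. So the minimum of $N$ is at the
  right endpoint on the first six pieces, and at the left endpoint on the
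  last two. Evaluating there gives the last column. On the seventh piece
  the minimum is at the zero of $Q$, where
  $$N=\left(1-\tfrac2\mu\right)f-\cos^2\omega
  \ge\left(1-\tfrac2{2.17}\right)0.3948-\cos^2100^\circ>0.0007.$$
  On the sixth piece $N$ vanishes only at $\omega=90^\circ$, and there we
  use the derivative from the right.

  (ii) We have $z_*=1.7772$ and $f_*=0.3529$, while the right-hand side is
  less than $0.348$.

  (iii) Put $P=\frac{2\pi}3-z-f\tan(120^\circ-\omega)$. For
  $\omega\le90^\circ$ we have $P\ge0.88-0.43\sqrt3>0$. For
  $90^\circ\le\omega\le105^\circ$ we have $P\ge0.31-0.43/\sqrt3>0$. For
  $\omega\ge105^\circ$,
  $$P'\le-1+0.45\cdot0.27+\frac{0.353\cdot1.08}{1.92}<0.$$
  At $z=2.063$ we find $\omega=1.97325$, $f=0.25460$ and
  $P=0.03140-0.03099>0$. Hence $P(z)\le0$ implies $z>2.063$. For such $z$
  we have $f(z)\ge f(\frac{2\pi}3)>0.68f_*$, and $E(z)>0$ by concavity.
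  The function $f+\frac{2\pi}3-z-1.23E$ has derivative
  $2.23f'-1+1.23\tan15^\circ<0$. At $z=2.063$ we have $E=0.0217$, and its
  value is $0.2593<0.26$.
\end{proof}

\section{Multiplicity One for Unbounded Tails}\label{multiplicity app}
\noindent
The argument is a variant of those in \cite{Hamilton,MNP}. Let $W$ be a
component of $\R^2\setminus M_t$. A \emph{chord} is a segment in
$\overline W$ with endpoints on $\partial W$. Let $d$ be its length and
$a$ the finite area that it cuts off from $W$. If $W=\Omega_t$, we take
the smaller of the two areas. Put $A=|\Omega_t|$,
$z=\min\{a/A,\frac12\}$ and $H=Az(1-z)$.

\begin{lemma}
  There is $c>0$ such that $d^2\ge cH$ for all chords and all $t<T_*$.
  Consequently blow-up limits at time $T_*$ have multiplicity one.
\end{lemma}
\begin{proof}
  Take $c\le\frac12$ smaller than the initial infimum of $d^2/H$, and so
  small that $\sqrt{c|\Omega_0|}$ is less than the distance between the
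  two half-lines. Locally uniformly in $t$, we have $d^2/a>1$ for very
  short chords and for chords of bounded length far out on one tail. So,
  if the claim fails, there is a first time at which the infimum is at
  most $c$, and it is attained.

  Since $H$ is subadditive in $a$, a minimizing chord does not touch
  $\partial W$ in its interior. At one of its endpoints, let $\alpha_1$ be
  the angle between the chord and $\partial W$ on the side that is cut
  off, and $\alpha_2$ the angle on the other side. Moving this endpoint
  gives
  $$\cot\alpha_1\le\frac{d^2H_a}{4H}\le-\cot\alpha_2.$$
  Thus $\alpha_1+\alpha_2\ge\pi$. So the endpoint is not a triple point,
  and equality holds. The chord is therefore transversal and persists at
  nearby times, and $d^2=cH$.

  Consider the parallel chords, with $\xi$ their distance from the given
  one, oriented so that $a_\xi=d$. The boundary consists locally of two
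  graphs over the $\xi$-axis. At $\xi=0$ they have inclinations
  $\pm\vartheta$, where $4\tan\vartheta=cH_a\in[0,c]$. The part cut off has
  $n\le2$ corners, so $\dot a=2\vartheta-\pi+\frac{n\pi}3$. As in Lemma
  \ref{evolution lem}, the function $u=d^2$ of $(a,t)$ satisfies
  $$\dot u=\cos^2\vartheta\cdot u\,u_{aa}
  +u_a\left(\pi-\tfrac{n\pi}3-2\vartheta\right)$$
  at this chord. Comparing with $cH$ gives
  $$-\tfrac{4\pi}3cz^2\ge-\tfrac12c^2
  +c(1-2z)\left(\tfrac\pi3-\tfrac c2\right).$$
  Hence $c\ge\frac\pi3(4z^2-2z+1)\ge\frac\pi4$, a contradiction.

  The estimate is scale invariant, and $A$ is bounded below along a
  blow-up sequence. Suppose that two adjacent sheets converge in $C^1$ to
  the same arc. For parallel chords between them we have $d\to0$, hence
  $a\to0$ and $d^2\ge\frac c2a$. But then $|a_\xi|=d$ gives
  $|(\sqrt a)_\xi|\ge\sqrt{c/8}$ on an interval of fixed length, which is
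  incompatible with $a\to0$.
\end{proof}
\end{appendix}

\end{document}
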